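\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\LK}{(-\Delta)^s_K}
\newcommand{\Ls}{(-\Delta)^s}
\newcommand{\PV}{\mathrm{P.V.}}

\begin{document}

\title[A short proof of a priori bounds and existence]{A short proof of a priori bounds
and existence for some nonlocal elliptic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the two existence theorems of Barrios, Del Pezzo,
Garc\'{\i}a-Meli\'an and Quaas for superlinear Dirichlet problems with nonlocal diffusion,
with and without gradient terms. The gradient of a solution is controlled by its maximum,
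so a single rescaling gives the a priori bounds for both problems. We also prove the
Liouville theorem which is needed, and quote only linear theory and the Leray--Schauder
degree. In the presence of gradient terms, the argument covers every subcritical power and
requires no sign condition.
\end{abstract}

\maketitle

\section{Introduction}

Nonlocal diffusion describes random motions which are allowed to jump, and the linear
theory of the corresponding elliptic equations is now well developed (see \cite{CS,FR} and
their references). The operators considered in this paper are
$$
\LK u(x)=\int_{\R^N}\frac{2u(x)-u(x+y)-u(x-y)}{|y|^{N+2s}}\,K(y)\,dy,
$$
with $N\ge2$, $0<s<1$ and a measurable kernel such that
\begin{equation}\label{ell}
0<\lambda\le K\le\Lambda\quad\hbox{in }\R^N
\end{equation}
and
\begin{equation}\label{cont}
\lim_{y\to0}K(y)=1.
\end{equation}
We write $\Ls$ when $K=1$. Solutions are always bounded and continuous in $\R^N$, and
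equations are understood in the viscosity sense of \cite{CS}.

Barrios, Del Pezzo, Garc\'{\i}a-Meli\'an and Quaas \cite{BDGQ} showed how to treat
superlinear problems for these operators without using a variational structure. Their first
theorem concerns the model problem
\begin{equation}\label{P1}
\left\{
\begin{array}{ll}
\LK u=u^p+g(x,u) & \hbox{in }\Om,\\[0.3pc]
u=0 & \hbox{in }\R^N\setminus\Om,
\end{array}
\right.
\end{equation}
in the subcritical range
\begin{equation}\label{sub}
1<p<\frac{N+2s}{N-2s}.
\end{equation}

\begin{theorem}\label{th1}
Let $\Om\subset\R^N$ be a bounded $C^2$ domain and $0<s<1$. Suppose that \eqref{ell},
\eqref{cont} and \eqref{sub} hold, and that $g\in C(\overline\Om\times\R)$ satisfies
$|g(x,z)|\le C|z|^r$ for some $r\in(1,p)$. Then \eqref{P1} has a solution which is positive
in $\Om$.
\end{theorem}

The proof in \cite{BDGQ} combines degree theory with the scaling method of Gidas and Spruck
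\cite{GS}, and quotes Liouville theorems in $\R^N$ \cite{ZCCY} and in a half-space
\cite{FW,QX}. For $K=1$ and $g=0$, the a priori bounds were found independently in
\cite{CLL1}. A weak solution of \eqref{P1} can also be obtained from the mountain pass
theorem, as in \cite{SV}, after which its boundedness and continuity have to be proved.
That route gives no a priori bounds, and it does not apply to the nonvariational problem
which motivates \cite{BDGQ}, namely
\begin{equation}\label{P2}
\left\{
\begin{array}{ll}
\LK u=u^p+h(x,u,\nabla u) & \hbox{in }\Om,\\[0.3pc]
u=0 & \hbox{in }\R^N\setminus\Om,
\end{array}
\right.
\end{equation}
whose solutions are required to belong to $C^1(\Om)$.

The difficulty in \eqref{P2} is that $\nabla u$ is expected to be unbounded near
$\partial\Om$. It is overcome in \cite{BDGQ} by two successive blow-up arguments. The first
one gives universal interior bounds, by means of the doubling lemma of \cite{PQS} and a
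third Liouville theorem, for supersolutions, which needs $p<N/(N-2s)$. The second one takes
place at the boundary, in a weighted $C^1$ norm. The restriction on $p$ comes from the lack
of control on the tails of the rescaled functions. For the fractional Laplacian this
obstacle has since been removed by the refined regularity estimates of \cite{CLWX,GLO}. In
our proof it does not arise, and we obtain the following result. The case $h\ge0$,
$p<N/(N-2s)$ is the second theorem of \cite{BDGQ}.

\begin{theorem}\label{th2}
Let $\Om\subset\R^N$ be a bounded $C^2$ domain and $\frac12<s<1$. Suppose that \eqref{ell},
\eqref{cont} and \eqref{sub} hold, and that $h\in C(\Om\times\R\times\R^N)$ satisfies
$$
|h(x,z,\xi)|\le C(|z|^r+|\xi|^t),\qquad\hbox{where }\ 1<r<p,\quad 1<t<\frac{2sp}{p+2s-1}.
$$
Then \eqref{P2} has a solution which is positive in $\Om$.
\end{theorem}

Our purpose is to give one short proof of both theorems. We keep the classical scheme of
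scaling and degree \cite{GS,FLN} followed in \cite{BDGQ}. The main observation is that
$t<2s$, so that a bound for $u$ implies a bound for $\nabla u$ (Lemma \ref{grad}). We may
therefore normalize by the maximum of $u$ alone. The rescaled functions then lie between $0$
and $1$ in all of $\R^N$, and the doubling lemma, the universal bounds, the Liouville theorem
for supersolutions and the second blow-up are no longer needed. Moreover, any positive rate
of decay at the boundary is now enough, so a single contact point argument replaces the
sharp barriers of \cite{BDGQ}. The parameter in the homotopy is bounded together with the
solution, which makes the principal eigenvalue unnecessary. Finally, the two Liouville
theorems which remain are proved at once, by a short version of the method of Dai and Qin
\cite{DQ}.

Section 2 contains the linear theory and the two estimates just mentioned. The a priori
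bounds are obtained in Section 3, and Theorems \ref{th1} and \ref{th2} are proved in
Section 4.

\section{Interior regularity and boundary decay}

We start with the standard facts which will be used about the linear equation
\begin{equation}\label{lin}
\LK u=f\quad\hbox{in }D,
\end{equation}
where $D$ is open, $f\in C(D)$ and $K$ satisfies \eqref{ell}. The operator only depends on
the even part of $K$, so we assume that $K$ is even.

\begin{itemize}
\item[(A)] If a function which is $C^2$ near $x\in D$ touches a solution $u$ from above
(respectively, below) at $x$, then the integral $\LK u(x)$ converges and is at most
(respectively, at least) $f(x)$ \cite[Lemma 3.3]{CS}.

\smallskip
\item[(B)] A linear combination of solutions solves the equation with the corresponding
right-hand side \cite[Theorem 5.9]{CS}. If $(-\Delta)^s_{K_k}u_k=f_k$ in $D$, where the
$K_k$ satisfy \eqref{ell} and tend to $K$ a.e., the $u_k$ are uniformly bounded and tend to
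$u$ locally uniformly in $\R^N$, and $f_k\to f$ locally uniformly in $D$, then $u$ solves
\eqref{lin}. (This is \cite[Lemma 4.5]{CS} when $K_k=K$. On a test function, the change of
kernel costs at most $C\int\min\{1,|y|^2\}|y|^{-N-2s}|K_k-K|\,dy\to0$.)

\smallskip
\item[(C)] There are $\alpha,C>0$, depending only on $N,s,\lambda,\Lambda$, such that
solutions of \eqref{lin} satisfy
$$
\|u(x+\rho\,\cdot)\|_{C^\alpha(B_{1/2})}\le
C\big(\|u\|_{L^\infty(\R^N)}+\rho^{2s}\|f\|_{L^\infty(B_\rho(x))}\big)
$$
whenever $B_\rho(x)\subset\subset D$ \cite[Theorem 12.1]{CS}. If $s>\frac12$, the same holds
for the $C^{1,\alpha}$ norm \cite[Theorem 1.2]{K}. If $K=1$ and $f$ is locally H\"older
continuous, then $u$ is locally $C^{2s+\e}$ for some $\e>0$ and \eqref{lin} holds pointwise
(see \cite[Proposition 2.8]{S} and \cite[Chapters 2 and 3]{FR}).

\smallskip
\item[(D)] If $D$ is a bounded $C^2$ domain and $f\in C_c(D)$, then \eqref{lin} has a
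solution which vanishes outside $D$ \cite[Corollary 5.7]{M}.
\end{itemize}

In the rest of this section $D$ is bounded and $d(x)=d_D(x)={\rm dist}(x,\partial D)$. By the
exterior ball condition, every bounded $C^2$ domain satisfies
\begin{equation}\label{dens}
|B_{2d(x)}(x)\setminus D|\ge c_0\,d(x)^N,\qquad x\in D,
\end{equation}
for some $c_0>0$. Translations and dilations of $D$ do not change $c_0$. Small powers of a
distance are well-known barriers for nonlocal operators (cf. \cite{CS2}), and we use them in
the following scale invariant way.

\begin{lemma}\label{decay}
Assume \eqref{dens}. There are $\beta_0\in(0,s)$ and $C>0$, depending only on
$N,s,\lambda,\Lambda,c_0$, such that every solution of \eqref{lin} which vanishes outside $D$
satisfies
$$
\sup_D\,d^{-\beta}|u|\le C\sup_D\,d^{-\beta}\min\{|u|,\,d^{2s}|f|\},\qquad 0<\beta\le\beta_0 .
$$
\end{lemma}

\begin{proof}
Since $u$ can be replaced by $-u$, it suffices to bound its positive part. Let $0<\e<\max u$.
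The function $(u-\e)d^{-\beta}$ attains a positive maximum $Q$ at some $x\in D$. Choose
$\bar x\in\partial D$ with $|x-\bar x|=d(x)=:\rho$, and set
$$
\psi(y)=\max\{|y|,\tfrac12\}^\beta,\qquad
\phi(y)=\e+Q\rho^\beta\,\psi\Big(\frac{y-\bar x}{\rho}\Big).
$$
As $d(y)\le|y-\bar x|$, we have $\phi\ge u$ in $D$, with equality at $x$. Outside $D$ we have
$\phi-u\ge Q\rho^\beta/2$. Thus (A) and \eqref{dens} give
\begin{align*}
f(x)&\ge\LK\phi(x)+2\int_{\R^N}\frac{\phi(y)-u(y)}{|x-y|^{N+2s}}\,K(x-y)\,dy\\
&\ge Q\rho^{\beta-2s}\big(2^{-N-2s}\lambda c_0-I(\beta)\big),
\end{align*}
where, for any unit vector $e$,
$$
I(\beta)=\Lambda\int_{\R^N}\frac{|2-\psi(e+y)-\psi(e-y)|}{|y|^{N+2s}}\,dy .
$$
The last numerator is at most $C\min\{|y|^2,|y|^s\}$ for $\beta\le s$, and tends to zero with
$\beta$. Hence $I(\beta)\to0$ as $\beta\to0$, and for small $\beta$ we get
$Q\le C\rho^{2s-\beta}f(x)$. Also $Q\le\rho^{-\beta}u(x)$, so the lemma follows on letting
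$\e\to0$.
\end{proof}

The next lemma is what allows us to treat \eqref{P2} in the same way as \eqref{P1}. As in the
classical interior estimates (cf. \cite{GT}), we look at a point where a weighted gradient
is largest.

\begin{lemma}\label{grad}
Let $s>\frac12$ and $0<t<2s$. Suppose that $u$ solves \eqref{lin}, that $|u|\le1$ in $\R^N$
and that $|f|\le C_1(1+|\nabla u|^t)$ in $D$. Then
$$
|\nabla u|\le C(1+d^{-1})\quad\hbox{in }D,
$$
where $C$ depends only on $N,s,\lambda,\Lambda,t,C_1$.
\end{lemma}

\begin{proof}
For $\e>0$ let $\delta=(\min\{1,d\}-\e)_+$. The function $\delta|\nabla u|$ has compact support
in $D$, so it attains its maximum $Q$ at some point $x$. Suppose that $Q\ge1$, and take
$\rho=\frac12Q^{-t/(2s)}\delta(x)$. In $B_\rho(x)$ we have $\delta\ge\delta(x)/2$, hence
$|\nabla u|\le2Q/\delta(x)$ and
$$
\rho^{2s}|f|\le C_1\big(\rho^{2s}+(\delta(x)/2)^{2s-t}\big)\le2C_1 .
$$
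By (C),
$$
\tfrac12\,Q^{1-\frac t{2s}}=\rho\,|\nabla u(x)|\le C(1+2C_1).
$$
Thus $Q$ is bounded independently of $\e$, and we let $\e\to0$.
\end{proof}

\section{A priori bounds}

From now on we assume the hypotheses of either Theorem \ref{th1} or Theorem \ref{th2}. In the
first case we put $h(x,z,\xi)=g(x,z)$, and we agree that \emph{every term or condition which
contains a gradient or the exponent $t$ is omitted}; Lemma \ref{grad} is then not used. In the
second case $t<2s$, because $2s>1$. Taking $\beta_0$ from Lemma \ref{decay} with $D=\Om$, we fix
$$
\beta\in(0,\beta_0]\quad\hbox{such that}\quad\beta<2s-t .
$$
With the degree argument in mind, we add a parameter to the equation:
\begin{equation}\label{Ptau}
\left\{
\begin{array}{ll}
\LK u=u^p+h(x,u,\nabla u)+\tau & \hbox{in }\Om,\\[0.3pc]
u=0 & \hbox{in }\R^N\setminus\Om .
\end{array}
\right.
\end{equation}

\begin{theorem}\label{bounds}
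There is a constant $C$ such that, whenever $\tau\ge0$ and $u$ is a nonnegative solution of
\eqref{Ptau},
$$
\tau+u+d_\Om|\nabla u|\le C\quad\hbox{in }\Om .
$$
\end{theorem}

We first prove the Liouville theorem on which this rests. The statement is known
\cite{ZCCY,FW,QX}. The idea of showing that $|x|^{(N-2s)/2}v$ increases along rays is that of the
method of scaling spheres \cite{DQ} (see also \cite{CLZ}). We carry it out in Emden--Fowler
variables (cf. \cite{DPGW,BQ}), using the pointwise inequality for antisymmetric functions of
\cite{CLL2}. No Green function or integral equation is needed.

\begin{lemma}\label{liou}
Let $H$ be $\R^N$ or an open half-space, and assume \eqref{sub}. If $v\in C(\R^N)$ vanishes
outside $H$, $0\le v\le1$ and $\Ls v=v^p$ in $H$, then $v\equiv0$.
\end{lemma}

\begin{proof}
After a translation, $H$ is invariant under dilations. By (C), $v$ is locally H\"older
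continuous in $H$, hence locally $C^{2s+\e}$, and the equation holds pointwise. Let
$$
m=\frac{N-2s}2>0,\qquad \kappa=2s-m(p-1).
$$
By \eqref{sub}, $\kappa>0$.

\smallskip
\noindent\emph{Step 1. The equation on the cylinder.} To $x=e^a\omega$ and $y=e^b\omega'$ we
associate the points $\zeta=(a,\omega)$ and $\eta=(b,\omega')$ of $\R\times S^{N-1}$, so that
$d\eta=|y|^{-N}dy$. Set $U(\zeta)=|x|^mv(x)$, which satisfies $0\le U\le e^{ma}$, and
$$
J(\zeta,\eta)=2\Big(\frac{|x||y|}{|x-y|^2}\Big)^{\frac{N+2s}2}
=2\big(2\cosh(a-b)-2\,\omega\cdot\omega'\big)^{-\frac{N+2s}2}.
$$
We multiply the equation by $|x|^{m+2s}$ and insert
$$
v(x)-v(y)=|y|^{-m}\big[U(\zeta)-U(\eta)+(e^{m(b-a)}-1)U(\zeta)\big].
$$
For $\omega\in H$ this gives
\begin{equation}\label{cyl}
\PV\int\big(U(\zeta)-U(\eta)\big)J(\zeta,\eta)\,d\eta+A\,U(\zeta)=e^{\kappa a}U(\zeta)^p,
\end{equation}
where, since $J$ is even in $b-a$,
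$$
A=\int\big(\cosh(m(b-a))-1\big)J(\zeta,\eta)\,d\eta
$$
is a finite positive constant. Here the principal values are taken by removing the sets
$\{|x-y|<\e\sqrt{|x||y|}\}$, which are superlevel sets of $J$. This is allowed, because they
differ from the balls $B_{\e|x|}(x)$ by sets of measure $O(\e^{N+1})$, on which the integrands
are $O(\e^{\min\{1,2s\}-N-2s})$.

\smallskip
\noindent\emph{Step 2. $U$ is nondecreasing in $a$.} For $\sigma\in\R$ let
$$
\Sigma_\sigma=\{a<\sigma\},\qquad\zeta^\sigma=(2\sigma-a,\omega),\qquad
W_\sigma(\zeta)=U(\zeta)-U(\zeta^\sigma).
$$
Suppose that $W=W_\sigma$ attains its maximum over $\Sigma_\sigma$ at a point $\zeta$ with
$U(\zeta)>0$. Then $\omega\in H$, so \eqref{cyl} holds at both $\zeta$ and $\zeta^\sigma$. As $W$
is odd under the reflection, the difference of the two integrals is
\begin{align*}
&\PV\int\big(W(\zeta)-W(\eta)\big)J(\zeta,\eta)\,d\eta\\
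&\qquad=\PV\int_{\Sigma_\sigma}\big(W(\zeta)-W(\eta)\big)
\big(J(\zeta,\eta)-J(\zeta,\eta^\sigma)\big)\,d\eta+q(\sigma-a)W(\zeta),
\end{align*}
where $q(\delta)=2\int_{\{b>a+\delta\}}J(\zeta,\eta)\,d\eta>0$ does not depend on $\zeta$ and
tends to $+\infty$ as $\delta\to0$. Both factors in the integral over $\Sigma_\sigma$ are
nonnegative. Therefore
\begin{equation}\label{key}
\big(A+q(\sigma-a)\big)W_\sigma(\zeta)\le
e^{\kappa a}U(\zeta)^p-e^{\kappa(2\sigma-a)}U(\zeta^\sigma)^p .
\end{equation}

We have to show that the open set $S=\{\sigma:\ \sup_{\Sigma_\sigma}W_\sigma>0\}$ is empty. If
$\sigma\in S$, the supremum is attained at a point $\zeta$ with $U(\zeta)>0$, since
$W_\sigma\le U\le e^{ma}$ and $W_\sigma=0$ for $a=\sigma$. The right-hand side of \eqref{key} is at
most $pe^{\kappa a}U(\zeta)^{p-1}W_\sigma(\zeta)$, so that
\begin{equation}\label{trap}
A+q(\sigma-a)\le p\,e^{\kappa a}U(\zeta)^{p-1}\le p\,e^{2sa}.
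\end{equation}
In particular $a$, and with it $\sigma$, is bounded below by a fixed constant. If
$S\ne\emptyset$, then $\sigma_*=\inf S$ is finite and does not belong to $S$. Let
$\sigma\to\sigma_*$ in $S$. Along a sequence the maximum points converge to some
$\zeta=(a,\omega)$, and \eqref{trap} shows that $a<\sigma_*$ and $U(\zeta)>0$. Moreover
$W_{\sigma_*}(\zeta)\ge0$, while $W_{\sigma_*}\le0$ in $\Sigma_{\sigma_*}$. Hence $\zeta$ is a
maximum point with $W_{\sigma_*}(\zeta)=0$, and \eqref{key} gives the contradiction
$$
0\le\big(e^{\kappa a}-e^{\kappa(2\sigma_*-a)}\big)U(\zeta)^p<0 .
$$

\smallskip
\noindent\emph{Step 3. Conclusion.} Suppose that $v\not\equiv0$, and take a nonnegative,
nontrivial $\phi\in C_c^\infty(\{v>0\})$. The continuous function $\Ls\phi$ is negative wherever
$\phi=0$. Thus $\{\Ls\phi\ge0\}$ is a compact subset of $\{\phi>0\}$, and $\Ls\phi\le C\phi$ in
$\R^N$. For $R\ge1$, Step 2 gives $v(Rx)\ge R^{-m}v(x)$, so $v\ge cR^{-m}$ on the support of
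$\phi(\cdot/R)$, with $c>0$ independent of $R$. The largest multiple of $\phi(\cdot/R)$ which lies
below $v$ touches $v$ at a point $x$ of this support, and there
$$
v(x)^p=\Ls v(x)\le CR^{-2s}v(x).
$$
It follows that $c^{p-1}R^\kappa\le C$, which is false for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}]
All constants will be independent of $u$ and $\tau$. Let
$$
M=\max\{1,\max u\},\qquad\mu=M^{-\frac{p-1}{2s}}\le1 .
$$
The upper bounds on $r$ and $t$ mean that $M^r+(M/\mu)^t\le2M^{p-\gamma}$ for some fixed
$\gamma>0$.

To estimate $\tau$, fix $\phi\in C_c^\infty(\Om)$ with $\max\phi=2$. The function $u-M\phi$ has a
negative global minimum at some $x\in\Om$. There $\nabla u=M\nabla\phi$ and, by (A),
$\tau+h(x,u,\nabla u)\le M\LK\phi$. Consequently
\begin{equation}\label{tau}
\tau\le C(M+M^r+M^t)\le CM^{p-\gamma}.
\end{equation}

Next let $x_0\in\Om$ be a maximum point of $u$, and set
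$$
v(y)=M^{-1}u(x_0+\mu y),\qquad D=\mu^{-1}(\Om-x_0).
$$
Then $0\le v\le1$ in $\R^N$, $v=0$ outside $D$, and by \eqref{tau}
$$
(-\Delta)^s_{K(\mu\,\cdot)}v=v^p+E\quad\hbox{in }D,\qquad
|E|\le CM^{-\gamma}(1+|\nabla v|^t).
$$
Lemma \ref{grad} yields
\begin{equation}\label{est1}
|\nabla v|\le C(1+d_D^{-1}),\qquad\hbox{and so}\qquad|E|\le CM^{-\gamma}(1+d_D^{-t}).
\end{equation}
Since $\rho^{-\beta}\min\{1,\rho^{2s}+\rho^{2s-t}\}\le2$ for all $\rho>0$, Lemma \ref{decay} then
yields
\begin{equation}\label{est2}
v\le C\,d_D^{\,\beta}\quad\hbox{in }D .
\end{equation}

By \eqref{tau} and \eqref{est1}, it only remains to bound $M$. Suppose that $M_k\to\infty$ along
a sequence of solutions. The corresponding functions $v_k$ are equicontinuous in $\R^N$: this
follows from \eqref{est2} near $\partial D_k$, and from \eqref{est1} and (C) away from it. After
passing to a subsequence, $v_k\to v$ locally uniformly in $\R^N$, where $0\le v\le1$ and $v(0)=1$.

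We may also assume that $d_{D_k}(0)$ either tends to infinity or is bounded. In the first case
let $H=\R^N$. In the second case, since $\partial\Om$ is $C^2$ and $\mu_k\to0$, a subsequence of
$D_k$ converges to an open half-space $H$. In both cases every compact subset of $H$ is
eventually contained in $D_k$, and every point outside $\overline H$ is eventually outside $D_k$.
Thus $v=0$ outside $H$. Moreover, $E_k\to0$ locally uniformly in $H$ by \eqref{est1}, and
$K(\mu_k\,\cdot)\to1$ a.e. by \eqref{cont}. It follows from (B) that $\Ls v=v^p$ in $H$, which
contradicts Lemma \ref{liou}.
\end{proof}

\begin{remark}
The proof only uses the weaker bound $|h|\le C(1+|z|^r+|\xi|^t)$. On the other hand, the barriers
of \cite{BDGQ} give, for the linear problem, decay of every order less than $s$ at the boundary.
We do not recover this finer information, which is not needed for existence.
\end{remark}

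\section{Existence of solutions}

We take the right-hand side of the equation as the unknown, so that one space serves for both
problems. As in \cite{BDGQ}, its norm is weighted by a power of $d=d_\Om$. Let
$\theta=2s-\beta$, so that $\theta>0$ and $\theta>t$, and consider the Banach space
$$
X=\{f\in C(\Om):\ d^\theta f\to0\hbox{ as }d\to0\},\qquad\|f\|=\sup_\Om d^\theta|f| .
$$
It contains the constants, and $C_c(\Om)$ is dense in it. If $f\in X$ and $u$ solves $\LK u=f$ in
$\Om$ with $u=0$ outside $\Om$, then Lemma \ref{decay} and (C), with $\rho=d(x)/2$, give
\begin{equation}\label{G}
|u|+d\,|\nabla u|\le C\|f\|\quad\hbox{in }\Om .
\end{equation}
By (D), such a solution exists when $f\in C_c(\Om)$. By \eqref{G}, (B) and density, it exists for
every $f\in X$, is unique and depends linearly on $f$. We denote it by $Gf$, and define
$$
T(f)=u_+^p+h(\cdot,u_+,\nabla u),\qquad u=Gf .
$$

\begin{lemma}\label{compact}
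The map $T:X\to X$ is continuous and compact, and $\|T(f)\|=o(\|f\|)$ as $f\to0$.
\end{lemma}

\begin{proof}
By \eqref{G},
$$
d^\theta|T(f)|\le C\big(\|f\|^p+\|f\|^r\big)d^\theta+C\|f\|^t\,d^{\theta-t}.
$$
This shows that $T(f)\in X$ and, since $p,r,t>1$, proves the last assertion. It also shows that,
for a bounded sequence $f_k$, the functions $T(f_k)$ converge in $X$ as soon as they converge
locally uniformly in $\Om$. Now $Gf_k$ and $\nabla Gf_k$ converge locally uniformly along a
subsequence, by (C) and the Arzel\`a--Ascoli theorem. If $f_k\to f$, they converge locally
uniformly to $Gf$ and $\nabla Gf$, by \eqref{G}. As $h$ is continuous, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
Suppose that $f\in X$ satisfies
\begin{equation}\label{fix}
f=T(f)+\tau,\qquad\tau\ge0,
\end{equation}
and let $u=Gf$. We claim that either $u>0$ in $\Om$ or $u\equiv0$. Indeed, if $u$ is not positive
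in $\Om$, its minimum over $\R^N$ is attained at some $x\in\Om$. There $u_+=0$ and $\nabla u=0$, so
$f(x)=\tau$, and (A) gives $\LK u(x)\ge0$. At a global minimum this forces $u$ to be constant,
hence zero.

In either case $u$ is a nonnegative solution of \eqref{Ptau}. By Theorem \ref{bounds},
$\tau\le C$ and $|f|\le C(1+d^{-t})$. Hence there is $R>0$ such that all solutions of \eqref{fix}
satisfy $\tau<R$ and $\|f\|<R$. Let $\mathcal B_R$ be the ball of radius $R$ about the origin of
$X$. Letting $\tau$ go from $0$ to $R$, we find for the Leray--Schauder degree
$$
\deg(I-T,\mathcal B_R,0)=0 .
$$
On the other hand, Lemma \ref{compact} gives $\|T(f)\|<\|f\|$ on $\partial\mathcal B_\rho$ for
small $\rho\in(0,R)$, so that
$$
\deg(I-T,\mathcal B_\rho,0)=1 .
$$
Therefore $T$ has a fixed point $f\ne0$. The function $u=Gf$ is not identically zero, since
otherwise $f=T(f)=0$. It is thus positive in $\Om$, and it solves \eqref{Ptau} with $\tau=0$.
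\end{proof}

\begin{thebibliography}{99}

\bibitem{BDGQ} B. Barrios, L. Del Pezzo, J. Garc\'{\i}a-Meli\'an, A. Quaas, \emph{A priori bounds
and existence of solutions for some nonlocal elliptic problems}, Rev. Mat. Iberoam. 34 (2018),
195--220.

\bibitem{BQ} B. Barrios, A. Quaas, \emph{The sharp exponent in the study of the nonlocal H\'enon
equation in $\R^n$. A Liouville theorem and an existence result}, arXiv:1901.08031.

\bibitem{CS} L. Caffarelli, L. Silvestre, \emph{Regularity theory for fully nonlinear
integro-differential equations}, Comm. Pure Appl. Math. 62 (2009), 597--638.

\bibitem{CS2} L. Caffarelli, L. Silvestre, \emph{Regularity results for nonlocal equations by
approximation}, Arch. Ration. Mech. Anal. 200 (2011), 59--88.

\bibitem{CLL1} W. Chen, C. Li, Y. Li, \emph{A direct blowing-up and rescaling argument on the
fractional Laplacian equation}, arXiv:1506.00582.

\bibitem{CLL2} W. Chen, C. Li, Y. Li, \emph{A direct method of moving planes for the fractional
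Laplacian}, Adv. Math. 308 (2017), 404--437.

\bibitem{CLWX} W. Chen, C. Li, L. Wu, Z. Xin, \emph{Refined regularity for nonlocal elliptic
equations and applications}, arXiv:2502.04676.

\bibitem{CLZ} W. Chen, Y. Li, R. Zhang, \emph{A direct method of moving spheres on fractional order
equations}, J. Funct. Anal. 272 (2017), 4131--4157.

\bibitem{DQ} W. Dai, G. Qin, \emph{Liouville-type theorems for fractional and higher-order
H\'enon--Hardy type equations via the method of scaling spheres}, Int. Math. Res. Not. (2023);
arXiv:1810.02752.

\bibitem{FLN} D. G. de Figueiredo, P.-L. Lions, R. D. Nussbaum, \emph{A priori estimates and
existence of positive solutions of semilinear elliptic equations}, J. Math. Pures Appl. 61 (1982),
41--63.

\bibitem{DPGW} A. DelaTorre, M. del Pino, M. d. M. Gonz\'alez, J. Wei, \emph{Delaunay-type singular
solutions for the fractional Yamabe problem}, Math. Ann. 369 (2017), 597--626.

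\bibitem{FW} M. M. Fall, T. Weth, \emph{Monotonicity and nonexistence results for some fractional
elliptic problems in the half-space}, Commun. Contemp. Math. 18 (2016), 1550012.

\bibitem{FR} X. Fern\'andez-Real, X. Ros-Oton, \emph{Integro-differential elliptic equations},
Progress in Mathematics 350, Birkh\"auser, 2024.

\bibitem{GS} B. Gidas, J. Spruck, \emph{A priori bounds for positive solutions of nonlinear elliptic
equations}, Comm. Partial Differential Equations 6 (1981), 883--901.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second
order}, 2nd ed., Springer, 1983.

\bibitem{GLO} Y. Guo, C. Li, Y. Ouyang, \emph{Boundary regularity and a priori estimates for
fractional equations on unbounded domains}, arXiv:2511.17325.

\bibitem{K} D. Kriventsov, \emph{$C^{1,\alpha}$ interior regularity for nonlinear nonlocal elliptic
equations with rough kernels}, Comm. Partial Differential Equations 38 (2013), 2081--2106.

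\bibitem{M} C. Mou, \emph{Perron's method for nonlocal fully nonlinear equations}, Anal. PDE 10
(2017), 1227--1254.

\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner, Ph. Souplet, \emph{Singularity and decay estimates in
superlinear problems via Liouville-type theorems, I: Elliptic equations and systems}, Duke Math. J.
139 (2007), 555--579.

\bibitem{QX} A. Quaas, A. Xia, \emph{Liouville type theorems for nonlinear elliptic equations and
systems involving fractional Laplacian in the half space}, Calc. Var. Partial Differential
Equations 52 (2015), 641--659.

\bibitem{SV} R. Servadei, E. Valdinoci, \emph{Mountain pass solutions for non-local elliptic
operators}, J. Math. Anal. Appl. 389 (2012), 887--898.

\bibitem{S} L. Silvestre, \emph{Regularity of the obstacle problem for a fractional power of the
Laplace operator}, Comm. Pure Appl. Math. 60 (2007), 67--112.

\bibitem{ZCCY} R. Zhuo, W. Chen, X. Cui, Z. Yuan, \emph{A Liouville theorem for the fractional
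Laplacian}, arXiv preprint, 2014.

\end{thebibliography}

\end{document}
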